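\documentclass[12pt]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\tS}{\tilde{S}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\uPerm}{\underline{\mathrm{Perm}}}
\newcommand{\uRep}{\underline{\mathrm{Rep}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
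\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ev}{ev}

\title{Smoothly approximable interpolation categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harman and Snowden proved that the ultraproduct and oligomorphic interpolation categories agree for finite classical groups, and asked about general smoothly approximable groups. We answer their question. In characteristic zero, the ultraproduct category is always pre-Tannakian, and has a universal property that involves only the oligomorphic group and the counting measure. It is semi-simple exactly when the measure is regular. The category of permutation modules has an abelian envelope exactly when the measure is quasi-regular, and the envelope is then the ultraproduct category. In positive characteristic, we determine when the ultraproduct category is pre-Tannakian, and show that the universal property can fail.
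\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A family of finite groups converging to an oligomorphic group gives rise to two tensor categories. One is cut out of an ultraproduct, following Deligne, and the other is built from a measure, following Harman and Snowden \cite{HS1}. The two were compared in \cite{HS2} for the finite classical groups. In this paper we compare them in general.

\subsection{Interpolation categories} \label{ss:interp}

Let $G$ be an oligomorphic permutation group, and let $\bS(G)$ be the category of $G$-sets with open stabilizers and finitely many orbits. Given a family $\{\Delta_\alpha\}$ of transitive objects, put $H_\alpha=\Aut(\Delta_\alpha)$ and $Y_\alpha=\Hom_G(\Delta_\alpha,Y)$; these are finite. The family is a \emph{smooth approximation} if, for each transitive $Y$, the $H_\alpha$-set $Y_\alpha$ is always transitive or empty, and is empty for only finitely many $\alpha$.

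Fix a smooth approximation, a non-principal ultrafilter on its index set, and algebraically closed fields $k_\alpha$ with ultraproduct $k$. Counting points defines a $k$-valued measure $\mu$ for $G$. Let $\cP(Y)$ be the ultraproduct of the modules $k_\alpha[Y_\alpha]$. The \emph{interpolation category} $\cT$ consists of the subquotients of the $\cP(Y)$ in the ultraproduct of the categories of finite dimensional $k_\alpha[H_\alpha]$-modules. The full subcategory on the objects $\cP(Y)$ is the category $\uPerm(G,\mu)$ of \cite{HS1}, which depends only on $G$ and $\mu$; see \cite[\S 5.4]{HS2}. Recall that $\mu$ is \emph{regular} if all transitive $G$-sets have non-zero measure, and \emph{quasi-regular} if it is regular on some open subgroup.

Suppose $k$ has characteristic~0. (The interesting case is when the $k_\alpha$ do not.) For the general linear and symplectic groups, and for the orthogonal and unitary groups over fields of odd order, \cite{HS2} proves that $\cT$ is the abelian envelope $\uRep(G,\mu)$ of $\uPerm(G,\mu)$. This gives Conjectures~1.1 and~1.2 of that paper: $\cT$ depends only on $\mu$, it is pre-Tannakian with enough projectives, and it is semi-simple if $\mu$ is regular. For other groups, that paper gives a conditional result, which assumes quasi-regularity and a property of central characters. It poses the general comparison as a problem \cite[\S 1.4(e), \S 5.4]{HS2}.

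\subsection{Results}

In the following theorems, $G$ is any smoothly approximable oligomorphic group. A \emph{tensor functor} is a $k$-linear symmetric monoidal functor. We call a tensor functor $F$ from $\uPerm(G,\mu)$ to an abelian category \emph{admissible} if $F(f^*)$ is a monomorphism for every surjection $f$ in $\bS(G)$, where $f^*$ is pull-back of functions.

\begin{theorem} \label{thm:A}
Suppose $k$ has characteristic~$0$.
\begin{enumerate}[(a)]
\item The category $\cT$ is pre-Tannakian. It is semi-simple if and only if $\mu$ is regular.
\item Let $\cU$ be a $k$-linear abelian symmetric monoidal category with exact tensor product. Restriction is an equivalence from exact tensor functors $\cT\to\cU$ to admissible tensor functors $\uPerm(G,\mu)\to\cU$.
\end{enumerate}
In particular, $\cT$ depends only on $G$ and $\mu$.
\end{theorem}

\begin{theorem} \label{thm:B}
Suppose $k$ has characteristic~$0$. The following are equivalent:
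\begin{enumerate}[(a)]
\item $\mu$ is quasi-regular.
\item $\cT$ has enough projectives.
\item $\cT$ is the abelian envelope of $\uPerm(G,\mu)$.
\item $\uPerm(G,\mu)$ has an abelian envelope.
\end{enumerate}
When these hold, the natural functor $\uRep(G,\mu)\to\cT$ is an equivalence.
\end{theorem}

\begin{theorem} \label{thm:C}
Suppose $k$ has characteristic $\ell>0$.
\begin{enumerate}[(a)]
\item $\cT$ is pre-Tannakian if and only if there is no open subgroup $U$ for which $\bS(U)$ contains an infinite $\bF_\ell$-vector space object.
\item Let $G$ be the infinite unitary group over $\bF_q$, where $q$ and $\ell$ are odd and $\ell \mid q+1$. Then $G$ has two smooth approximations with the same measure $\mu$ whose interpolation categories are pre-Tannakian, but admit no equivalence compatible with the embeddings of $\uPerm(G,\mu)$.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm:A} has two steps. First, a Sylow argument shows that regularity implies semi-simplicity. Second, we find a surjection $X\to B$ in $\bS(G)$ such that the stabilizer of a section is oligomorphic with regular measure. Invariants of this stabilizer are polynomial functions of the section, and polynomial identities can be transported along any admissible functor.

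\subsection{Further comments}

\textit{(a) Quasi-regularity can fail.} Take $G=\fS\wr\fS$, where $\fS$ is the infinite symmetric group. Approximate it by the groups $\fS_p\wr\fS_p$, with coefficients of characteristic $p$, as $p$ runs over the primes. Each of the infinitely many blocks has measure~0, so $\mu$ is not quasi-regular and $\uPerm(G,\mu)$ has no abelian envelope. Thus the main theorem of \cite{HS2} does not extend verbatim, and Theorem~\ref{thm:A}(b) takes its place.

\textit{(b) Finite groups.} Our proofs apply to any oligomorphic ultraproduct of finite permutation groups. By compactness, for each function $f$ there is therefore a constant $c$ with the following property. Suppose a finite group has at most $f(n)$ orbits on $\Omega^n$ for all $n\le c$, and $K$ is a field of characteristic $p>c$. Then $K[\Omega]$ has length at most $c$, and it is semi-simple if no orbit on $\Omega^c$ has size divisible by $p$.

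\textit{(c) Limitations.} We use the classification of finite simple groups, through \cite{KLM} and \cite{Lie}. We treat only measures that come from counting, and we do not classify all measures on $G$. We also do not determine what data $\cT$ depends on in positive characteristic.

\subsection{Related work}

\begin{itemize}
\item Beyond \cite{HS2}, the closest results are those of Harman \cite{Har1,Har2} on symmetric groups. The use of Ringel duality in \S\ref{ss:simple-pos} is taken from \cite{Har1}.
\item Smoothly approximable structures were analyzed in \cite{KLM} and \cite{CH}. Our \S\ref{s:structure} is a group-theoretic substitute for a small part of the Lie coordinatization in \cite{CH}.
\item Abelian envelopes for interpolation categories of wreath products with a finite group, and for subcategories of Knop's categories, are constructed in \cite{FHH,FM}.
\item In Coulembier's terminology \cite{Cou}, Theorem~\ref{thm:A}(b) makes $\cT$ a local abelian envelope. See \cite{CS} for another oligomorphic setting in which these appear.
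\item Entova-Aizenbud and Heidersdorf \cite{EAH} classify the tensor ideals of $\uPerm(G,\mu)$. They use functors given by restriction followed by semi-simplification, as we do in \S\ref{ss:envelope}.
\item That modular permutation modules of unitary groups are sensitive to the parity of the dimension is visible in the rank three computations of Sin and Tiep \cite{ST}.
\end{itemize}

\subsection{Outline}

We fix conventions in \S\ref{s:pseudo}, treat simple groups in \S\ref{s:simple}, and describe the normal structure of a general group in \S\ref{s:structure}. The surjection $X\to B$ is constructed in \S\ref{s:sections}. Theorems~\ref{thm:A} and~\ref{thm:B} are completed in \S\ref{s:tensor}, and Theorem~\ref{thm:C} is proved in \S\ref{s:positive}.

\subsection{Notation}

\begin{description}[align=right,labelwidth=2.2cm,leftmargin=!]
\item[$H$] A pseudofinite oligomorphic group (\S\ref{ss:setup})
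\item[$H_y$] The stabilizer of $y$ in $H$
\item[{$[M:\bone]$}] The multiplicity of the trivial module as a composition factor
\item[$S$, $\tS$] A large simple group and its standard cover (\S\ref{ss:large})
\item[$H^\circ$] The stabilizer of a section of $X\to B$ (\S\ref{ss:section})
\end{description}

\section{Pseudofinite oligomorphic groups} \label{s:pseudo}

\subsection{Set-up} \label{ss:setup}

An \emph{internal} set or group is an ultraproduct of finite ones. From now on, groups other than $G$, and their subgroups, actions and modules, are internal. Terms such as ``simple,'' ``composition factor,'' ``direct product'' and ``Sylow subgroup'' are read coordinatewise, so theorems about finite groups apply. The word ``finite'' keeps its usual meaning: an internal set is finite if its coordinates have bounded size. An internal family of finite sets has a largest member, and so is bounded. We write $\ell$ for the non-standard integer $(\operatorname{char}k_\alpha)_\alpha$. Thus $k$ has characteristic~0 when $\ell$ is zero or infinite.

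Let $H$ be an internal group acting faithfully on an internal set $\Omega$ with finitely many orbits on each $\Omega^n$. We call $H$ a \emph{pseudofinite oligomorphic group}. A subgroup is \emph{open} if it contains the pointwise stabilizer of a finite subset of $\Omega$, and a \emph{smooth set} is a finite disjoint union of sets $H/U$ with $U$ open. Open subgroups, subgroups of finite index, and groups induced on smooth sets are again oligomorphic.

For an internal set $Y$, let $\mu(Y)$ be the image of $|Y|$ in $k$, and let $\cP(Y)$ be the space of internal functions $Y\to k$. Let $\uPerm(H)$ be the category of modules $\cP(Y)$ with $Y$ smooth, and let $\cT(H)$ be the category of their subquotients.

In the situation of \S\ref{ss:interp}, let $Y^*$ be the ultraproduct of the $Y_\alpha$. Let $H$ be the group induced by the ultraproduct of the $H_\alpha$ on $\Omega^*$, where $\Omega$ is the defining $G$-set. The functor $Y\mapsto Y^*$ preserves finite limits, coproducts and transitivity, and so is bijective on subobjects. Applying this to graphs and to equivalence relations, we see that it is an equivalence from $\bS(G)$ to smooth $H$-sets. We have $\uPerm(H)=\uPerm(G,\mu)$ and $\cT(H)=\cT$. We therefore work with $H$ from now on.

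\subsection{Multiplicities}

Our questions about length reduce to the trivial module.

\begin{lemma} \label{lem:mult}
If $[\cP(Y):\bone]$ is finite for all smooth $Y$ then $\cT(H)$ is pre-Tannakian. If it always equals $|Y/H|$ then $\cT(H)$ is semi-simple.
\end{lemma}

\begin{proof}
The length of $M$ is at most $[M^\vee\otimes M:\bone]$, and $\dim\Hom(M,N)\le[M^\vee\otimes N:\bone]$. This gives the first statement. Next, we always have $\dim M^H\le[M:\bone]$. The left side is subadditive in short exact sequences and the right side is additive, so equality passes to subquotients. Under the second hypothesis, $\Hom(\bone,-)$ is thus exact on $\cT(H)$. By rigidity, so is each $\Hom(M,-)$.
\end{proof}

\section{Large simple groups} \label{s:simple}

\subsection{Set-up} \label{ss:large}

A \emph{large simple group} is an infinite internal simple group $S$ that is alternating, or classical over a fixed finite field. It is the central quotient of a group $\tS$ among
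\[
A_n,\quad \SL(V),\quad \SU(V),\quad \Sp(V),\quad \bO(V)'.
\]
Here $n$ is infinite, $V$ has dimension $n$ over a finite field $\bF$ of order $q$ and characteristic $p$, and the prime denotes the derived subgroup. When $p=2$, we regard orthogonal groups of odd dimension as symplectic, and we call the symplectic case \emph{exceptional}. Put $D=n$ in the alternating case and $D=|V|$ otherwise.

For finite $j\ge0$, let $V(j)$ be the span of the last $n-j$ basis vectors in the linear case, and the orthogonal complement of $j$ standard hyperbolic planes in the other classical cases. For $j\ge1$, let $\tS(j)$ be $A_{n-j}$, or the group of the same type as $\tS$ on $V(j)$. In the exceptional case we instead fix a split quadratic form $Q_0$, polarizing to the symplectic form and split on the standard planes, and put $\tS(j)=\bO(V(j),Q_0)'$.

Let $c_i$ be $n-i$ in the alternating case, and otherwise the number of non-zero singular vectors in $V(i)$. (In the linear case all vectors count as singular.) In the classical cases,
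\[
c_i=q^{n-i}-1 \qquad\text{or}\qquad c_i=(q^{m-i}-1)(q^{m-i-1+e}+1),
\]
where $m$ is the Witt index and $e\in\{0,\frac12,1,\frac32,2\}$. The index $[\tS:\tS(j)]$ divides $2c_0\cdots c_j$ times a power of $p$. When $k$ has characteristic~0, only finitely many of $c_0,c_1,\ldots$ vanish in $k$. We then say that $S$ is \emph{regular} if none do, and \emph{singular} otherwise.

\subsection{Subgroups of small index}

We say that $T\subset\tS$ has \emph{small index} if $[\tS:T]\le D^c$ for some finite $c$, and use the same term for its image in $S$. Each $\tS(j)$ has small index, and finite intersections preserve this property. We need three known facts.
\begin{enumerate}[(i)]
\item A subgroup of small index in $A_n$ lies between the pointwise and setwise stabilizers of a finite set \cite[Theorem~5.2A]{DM}.
\item A maximal subgroup of small index in a classical $\tS$ is reducible, or is the stabilizer of a quadratic form in the exceptional case. Indeed, by \cite{Lie}, all other maximal subgroups have index at least $|V|^{\epsilon n}$ for a fixed $\epsilon>0$.
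\item Outside the exceptional case, $\mathrm{H}^1(\tS,V)=\mathrm{H}^1(\tS,V^*)=0$ \cite{JP}.
\end{enumerate}

\begin{proposition} \label{prop:index}
A subgroup of $\tS$ with finitely many double cosets has small index. A subgroup of small index contains a conjugate of some $\tS(j)$.
\end{proposition}

\begin{proof}
Suppose $T$ has $r$ double cosets. Let $C$ be the conjugacy class of a non-central element that centralizes some $\tS(j)$, so $|C|\le D^c$ with $c$ finite. The sets $(C\cup\{1\})^iT$ are unions of double cosets, and increase strictly until they exhaust $\tS$. Thus $[\tS:T]\le(1+|C|)^r$.

For the second statement, the alternating case is (i). We treat all classical groups together, assuming $[\tS:T]\le|V|^c$ and inducting on the integer $3c$. If $T$ is proper, choose a maximal subgroup $R$ containing it. By (ii) and the description of reducible subgroups in \cite[\S 4.1]{KL}, the group $R$ stabilizes a subspace of finite dimension or codimension, or a quadratic form. In each case $[\tS:R]\ge|V|^{1/2}$, and $R$ has a subgroup $Q\rtimes L$ of finite index with the following properties:
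\begin{itemize}
\item $L$ is a quasisimple classical group over $\bF$, of dimension $n$ minus a finite number, and each $L(j)$ contains a conjugate of some $\tS(j')$.
\item $Q$ is a $p$-group whose chief factors under $L(j)$ are trivial, natural or dual natural modules.
\end{itemize}
The image of $T\cap QL$ in $L$ has index at most $|V|^{c-1/2}$. By induction, it contains a conjugate $L'$ of some $L(j)$. Note that $L'$ is perfect and not of exceptional type.

Let $Q=Q_1\supset Q_2\supset\cdots$ be a chief series of $QL'$ inside $Q$. We claim that for each $i$ there is a $Q$-conjugate $L''$ of $L'$ such that $T\cap Q_iL''$ maps onto $L''$. This holds for $i=1$. If it holds for $i$, then the image of $T\cap Q_iL''$ in $(Q_i/Q_{i+1})\rtimes L''$ is either everything or a complement. By (iii) and perfectness, it contains a conjugate of $L''$, which gives the claim for $i+1$. At the end of the series we find that $T$ contains a conjugate of $L'$.
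\end{proof}

\subsection{The regular case}

The following replaces the analysis of central characters in \cite{HS2}.

\begin{proposition} \label{prop:simple-reg}
If $k$ has characteristic~$0$ and $S$ is regular then $[\cP(\tS/\tS(j)):\bone]=1$.
\end{proposition}

We first prove a lemma, which is an elementary case of the Brauer homomorphism.

\begin{lemma} \label{lem:sylow}
Let $\Gamma$ be a finite group acting transitively on $Z$, let $K$ be a field of characteristic $\ell>0$, and let $P$ be a Sylow $\ell$-subgroup. Suppose that every orbit on $Z^2$ has size prime to $\ell$, and that the centralizer $C_\Gamma(P)$ is transitive on $Z^P$. Then $[K[Z]:\bone]=1$.
\end{lemma}

\begin{proof}
By the Schur--Zassenhaus theorem, $C_\Gamma(P)=Z(P)\times E$, where $E$ is the set of $\ell'$-elements of $C_\Gamma(P)$. Let $z\in K[\Gamma]$ be the sum of all $\ell'$-elements of $\Gamma$. For $x,y\in Z^P$, the group $P$ acts by conjugation on the $\ell'$-elements carrying $x$ to $y$, with $|E|/|Z^P|$ fixed points. The $(y,x)$ entry of the matrix of $z$ on $K[Z]$ is therefore this number. Since $z$ is central and every orbit on $Z^2$ has a $P$-fixed point, the matrix is constant, and so has rank at most one. On the other hand, $z$ acts on the trivial module by $|E|\ne0$.
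\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:simple-reg}]
This is clear if $\ell=0$, so suppose $\ell$ is infinite. Put $Z=\tS/\tS(j)$. By regularity and Proposition~\ref{prop:index}, every small index is prime to $\ell$. This applies to the orbits on $Z^2$, and lets us choose a Sylow subgroup $P$ of $\tS$ inside $\tS(j+2)$. By Sylow's theorem, the normalizer $N(P)$ is transitive on $Z^P$. It thus suffices to show that $N(P)=C(P)\cdot N_{\tS(j)}(P)$.

Let $g\in N(P)$. In the classical cases, $g$ preserves the decomposition $V=V^P\oplus[V,P]$, and $[V,P]\subset V(j+2)$. Choose $h\in\tS(j)$ that preserves $V^P$ and agrees with $g$ on $[V,P]$. This is possible because the two spare basis vectors or hyperbolic planes can be used to correct the determinant, spinor norm and Dickson invariant. In the exceptional case, we also need $g$ to preserve $Q_0$ on $[V,P]$. It does, since two $P$-invariant quadratic forms there with the same polarization differ by the square of a $P$-invariant linear form. Now $gh^{-1}$ centralizes $P$. The alternating case is the same, with $[V,P]$ replaced by the support of $P$.
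\end{proof}

\subsection{Positive characteristic} \label{ss:simple-pos}

The next result is used only in \S\ref{s:positive}.

\begin{proposition} \label{prop:simple-pos}
Suppose $\ell$ is a finite prime, and $\ell\ne p$ if $S$ is classical. Then $\cP(\tS/\tS(j))$ has finite length.
\end{proposition}

\begin{proof}
Suppose $S$ is classical. Let $W=V$ in the linear case, and otherwise let $W$ be a maximal totally singular subspace. Put $m=\dim W$. As a set with an action of $\SL(W)$, the space $V$ is $W$, or the product of $W$, $W^*$ and a finite set. It follows that $\SL(W)$ has finitely many orbits on $\tS/\tS(j)$. By Proposition~\ref{prop:index}, each is a quotient of an orbit on some $(W\times W^*)^d$. The modules $\cP(W)$ and $\cP(W^*)$ have the same Brauer character, and $\SL(W)$ is normal of finite index in $\GL(W)$. As in Lemma~\ref{lem:mult}, it thus suffices to show that $[\cP(W^d):\bone]$ is finite for $\GL(W)$, for every finite $d$.

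The module $\cP(W^d)$ has a finite filtration by modules $R(E\boxtimes\bone)$, where $R$ is Harish-Chandra induction from $\GL_i\times\GL_{m-i}$, the module $E$ is simple, and $i\le d$. Taking invariants under the unitriangular group is exact. By the Mackey formula, if $R(E\boxtimes\bone)$ has a trivial composition factor then the diagonal torus of $\GL_i$ has one in the unitriangular invariants of $E$. Since the torus is abelian, $E$ then has a vector fixed by the Borel subgroup. Hence $R(E\boxtimes\bone)$ is a quotient of the permutation module $M^{(m-i,1^i)}$ on flags of the indicated type. The character of this module is a sum of boundedly many unipotent characters $\chi_\nu$, with $\nu_1\ge m-i$. It remains to bound the multiplicity $d_\nu$ of the trivial module in the reduction of $\chi_\nu$. The alternating case reduces directly to the same problem for $\fS_m$, with $m=n$; there we put $q=1$.

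By theorems of James \cite{Jam} and Dipper--James \cite{DJ}, $d_\nu$ is the decomposition number $[\Delta(\nu'):L(1^m)]$ of the $q$-Schur algebra $S_q(m,m)$ over $\bF_\ell$. The partitions $\nu'$ with $\nu_1\ge m-i$ form an ideal in the dominance order, and so define a highest weight subcategory. The sum of the products of exterior powers $\Lambda^\lambda$ with $\lambda_1\ge m-i$ is a full tilting module for it, and $(\Lambda^\lambda:\Delta(\nu'))$ is the Kostka number $K_{\nu\lambda}$ \cite[\S 3.3]{Don}. The endomorphism algebra of this sum has dimension $\sum_\nu(\sum_\lambda K_{\nu\lambda})^2$, which is bounded in terms of $i$. By Ringel duality \cite[Appendix~A4]{Don}, this algebra and the ordering of its simple modules determine the subcategory. There are only finitely many $\bF_\ell$-algebras of bounded dimension, so the $d_\nu$ are bounded.
\end{proof}

\section{Normal structure} \label{s:structure}

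Throughout this section, $H$ is a pseudofinite oligomorphic group.

\subsection{Supports}

Let $M\subset N$ be normal subgroups of $H$ such that $N/M=\prod_{b\in B}S_b$ is a product of isomorphic non-abelian simple groups. For a point $y$ of a smooth set $Y$, let $\bar y$ be its image in $Y/M$, and let $\supp(y)$ be the set of $b$ such that $S_b$ moves $\bar y$.

\begin{lemma} \label{lem:supp}
The set $\supp(y)$ is finite. If the $S_b$ are large and $b\in\supp(y)$, then the stabilizer of $\bar y$ in $S_b$ has small index, and $H_b$ is open.
\end{lemma}

\begin{proof}
We may assume $M=1$. For $y'\in Ny$, let $d(y')$ be the least number of non-trivial coordinates of an element of $N$ carrying $y$ to $y'$. The function $d$ is $H_y$-invariant, so it takes finitely many values. These values form an interval starting at~0, so they have a finite bound $r$.

Put $F=\supp(y)$, and let $\Gamma$ be the stabilizer of $y$ in $\prod_{b\in F}S_b$. Choose a maximal family of disjoint subsets $J\subset F$, of size one or two, such that $\Gamma\to\prod_{b\in J}S_b$ is not surjective. If every $J$-component of $g\in N$ lies outside the corresponding image, then $d(gy)$ is at least the size of the family. The union $F_0$ of the family is thus finite. The group $\Gamma$ surjects onto each factor and each pair of factors outside $F_0$, and so onto $\prod_{b\in F\setminus F_0}S_b$, by Goursat's lemma. The kernel of $\Gamma\to\prod_{b\in F_0}S_b$ is therefore a normal subgroup of $\prod_{b \in F\setminus F_0}S_b$. It contains no factor, so it is trivial. Comparing orders gives $|F\setminus F_0|\le|F_0|$.

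Now let $b\in F$, and suppose $S=S_b$ is large. The group $H_{y,b}$ has finite index in $H_y$, and so has finitely many orbits on $Z=Sy$. Let $L$ be the group induced on $Z$ by $SH_{y,b}$, and let $C$ be the centralizer of $S$ in $L$; it acts freely. Since $\mathrm{Out}(S)$ is finite, $S\times C$ has finite index in $L$. Thus $(S\times C)_y$ has finitely many orbits on $Cy\cong C$, where it acts by inner automorphisms. So $C$ has finitely many conjugacy classes, and is finite by Landau's theorem. It follows that $S_y$ has finite index in $L_y$, and hence finitely many orbits on $Z$. By Proposition~\ref{prop:index}, it has small index.

In particular $S_y$ is non-trivial and proper, so some $y'\in Z$ has $S_{y'}\ne S_y$. Then $y'\notin S_{b'}y$ for $b'\ne b$, because $S_{b'}$ centralizes $S$. Any element fixing $y$ and $y'$ therefore fixes $b$.
\end{proof}

\subsection{A normal series}

We use the following consequence of the classification, by Kantor, Liebeck and Macpherson, of primitive groups with few orbits on 5-tuples.

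\begin{theorem}[\cite{KLM}] \label{thm:KLM}
For each $r$ there is $c$ with the following property. Let $P$ be a finite primitive permutation group with at most $r$ orbits on $5$-tuples. Let $A$ be its socle if this is abelian, and trivial otherwise. Then $P/A$ has a normal subgroup $E$ of index at most $c$ that is a central product of at most $c$ quasisimple groups. Their simple quotients are isomorphic, and are alternating or classical over a field of order at most $c$.
\end{theorem}

If $A$ is non-trivial then its exponent is at most $r$, since the triples $(0,a,ia)$ lie in different orbits. We call an internal group \emph{small} if all its composition factors are finite.

\begin{proposition} \label{prop:series}
The group $H$ has a finite series of normal subgroups in which each factor $N/M$ is either small, or a product $\prod_{b\in B}S_b$ of isomorphic large simple groups. In the second case, there is a smooth set $Y$ such that every $S_b$ acts non-trivially on $Y/M$, and $B$ is a smooth set.
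\end{proposition}

\begin{proof}
Take a maximal chain of invariant equivalence relations on $\Omega$, from equality to the orbit relation. It is finite, since $\Omega^2$ has finitely many orbits. Let $Z\to Z'$ be consecutive quotients, and let $K\subset K'$ be the kernels of the actions on them. It suffices to refine $K'/K$. The non-trivial fibers $Z_o$ lie over a single orbit $O\subset Z'$. The stabilizer $H_o$ induces a primitive oligomorphic group $P_o$ on $Z_o$, and $K'/K$ embeds in $\prod_{o\in O}P_o$.

Let $A_o$ and $E_o$ be as in Theorem~\ref{thm:KLM}, chosen equivariantly, with $E_o$ replaced by the trivial group if it is finite. The center of $E_o$ is finite. Let $\hat C_o\subset\hat E_o$ be the preimages in $P_o$ of this center and of $E_o$. Let $M\subset N$ be the preimages in $K'$ of $\prod\hat C_o$ and $\prod\hat E_o$. Then $M/K$ and $K'/N$ are small. The image of $N$ in each $P_o$ is normal, so the projection of $N/M$ to each simple factor of $\prod\hat E_o/\hat C_o$ is trivial or surjective. Hence $N/M$ is a product of isomorphic large simple groups $S_b$.

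Take $Y=Z^2$, and suppose some $S_b$ acts trivially on $Y/M$. Its preimage in $N$ then preserves each $\hat C_o$-orbit on $Z_o^2$, and so has finite orbits on $Z_o^2/A_o$. As $P_o/A_o$ acts faithfully on this set, the image of that preimage in $P_o/A_o$ is small. So $S_b$ maps trivially to every $\hat E_o/\hat C_o$, which is absurd. Finally, Lemma~\ref{lem:supp} shows that each $H_b$ is open, and that $B$ has finitely many orbits, being the union of the finite sets $\supp(y)$ for $y\in Y$.
\end{proof}

\subsection{Geometries}

Let $S=S_b$ be one of the large groups in Proposition~\ref{prop:series}. The open subgroup $H_b$ acts on $S$ by conjugation. Automorphisms of $S$ come from permutations, from semilinear similarities of $V$, or, in the linear case, from dualities \cite[\S 2.1]{KL}.

For finite $j$, let $X^{(j)}_b$ be the set of $j$-element subsets, or of totally singular $j$-dimensional subspaces of $V$. If $H_b$ induces a duality, we instead take flags $W\subset W'$ with $W$ of dimension $j$ and $W'$ of codimension $j$. Then $H_b$ acts on $X_b^{(j)}$, and $S$ is transitive. Put $j'=2j$ in the case of flags and $j'=j$ otherwise. We record two properties:
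\begin{itemize}
\item $|X_b^{(j)}|$ is $c_0\cdots c_{j'-1}$ divided by a finite integer.
\item A point stabilizer in $S$ has a single infinite composition factor. It is large, and its sequence of numbers $c_i$ is $c_{j'},c_{j'+1},\ldots$.
\end{itemize}

\begin{proposition} \label{prop:geom}
After possibly exchanging $V$ and $V^*$ in the linear case, $X_b^{(j)}$ is a smooth $H_b$-set for every $j$. If $S$ is classical then $V$ is a smooth linear representation of an open subgroup of $H$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:supp}, $\tS$ has a proper subgroup $T$ of small index that is normalized by an open subgroup of $H_b$. In the alternating case, $T$ determines a non-empty finite set by (i), and this set has open stabilizer. Each point is the intersection of two translates of it, and the result follows.

In the classical case, let $W\subset V$ and $W'\subset V^*$ consist of the vectors with finite $T$-orbit. These subspaces are finite, since they are fixed by a conjugate of some $\tS(i)$. By (ii), we may assume $W\ne0$. (If $T$ fixes a quadratic form in the exceptional case, intersect it with a conjugate fixing a different one. The intersection fixes a non-zero linear form.) The stabilizer of $W$ in $H_b$ is open. This is clear unless $S$ is linear and $W'\ne0$. In that case, choose $g\in\tS$ with $gW=W$ and $gW'\ne W'$. No duality normalizes both $T$ and $gTg^{-1}$, and the claim follows.

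The finite subspaces of $V$ with open stabilizer are closed under translation by $\tS$, sums and intersections. The translates of $W$ span $V$. The number of translates needed to express a vector is $\tS$-invariant, and its values form an interval. Since $\tS$ has finitely many orbits on $V$, this number is finite. Thus any finite subspace $W_0$ lies in a finite subspace $W_1$ with open stabilizer. Choose a linear map $a$ with kernel $W_0$ from $W_1$ to a totally singular subspace that is orthogonal to $W_1$ and meets it trivially. By Witt's theorem, $x\mapsto x+a(x)$ extends to some $g\in\tS$. Then $W_0=W_1\cap gW_1$ has open stabilizer. If $H_b$ induces a duality, the same follows for subspaces of $V^*$. This proves the first statement.

Finally, let $U$ be the open subgroup fixing every line in a given plane of $V$. Each element of $U$ is induced by a unique linear map that is the identity on this plane. The resulting action on $V$ is smooth, since a vector is fixed by any element that fixes all lines in its span with the plane.
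\end{proof}

\section{Sections} \label{s:sections}

In \S\ref{s:sections} and \S\ref{s:tensor}, the field $k$ has characteristic~0.

\subsection{Semi-simplicity}

We begin with the regular case.

\begin{proposition} \label{prop:ss}
The following are equivalent: (a) $\mu$ is regular on $H$; (b) every infinite composition factor of $H$ is regular; (c) $\cT(H)$ is semi-simple.
\end{proposition}

\begin{proof}
If (a) holds then each $X_b^{(j)}$ has non-zero measure, by Proposition~\ref{prop:geom}, and (b) follows. If (c) holds and $Y$ is transitive, then the surjection $\cP(Y)\to\bone$ splits, so $\mu(Y)\ne0$. Thus (c) implies (a).

Assume (b), and let $Y$ be smooth. We show that $[\cP(Y)|_N:\bone]=|Y/N|$ for each term $N$ of the series in Proposition~\ref{prop:series}; then (c) follows from Lemma~\ref{lem:mult}. Suppose this holds for the previous term $M$. Then $\cP(Y)/\cP(Y/M)$ has no trivial composition factor over $M$, so it suffices to consider the action of $N/M$ on $Y/M$. If $N/M$ is small, we apply Maschke's theorem. Otherwise, by Lemma~\ref{lem:supp} and Proposition~\ref{prop:index}, each orbit is a quotient of a finite product of sets $\tS_b/\tS_b(j)$. It therefore contributes exactly one trivial factor, by Proposition~\ref{prop:simple-reg}.
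\end{proof}

\subsection{The stabilizer of a section} \label{ss:section}

Let $N_a/M_a=\prod_{b\in B_a}S_b$, for $1\le a\le r$, be the factors in Proposition~\ref{prop:series} whose simple groups are singular. We list them from the top, so $N_{a+1}\subset M_a$. From now on, $B$ is the disjoint union of the $B_a$. Fix a finite $j$ so large that the numbers $c_i$ of all these groups are non-zero in $k$ for $i\ge j$. The sets $X_b=X_b^{(j)}$, chosen equivariantly, are the fibers of a surjection of smooth sets $X\to B$. Each has $\mu(X_b)=0$, and the stabilizer in $S_b$ of a point of $X_b$ has only regular infinite composition factors.

The group $M_a$ acts trivially on the part of $X$ over $B_1\cup\cdots\cup B_a$. The group $N_a$ acts on the part over $B_a$ through $\prod S_b$, each factor being transitive on its own fiber. By descending induction, $M_a$ is transitive on internal sections over $B_{a+1}\cup\cdots\cup B_r$, and $H$ is transitive on internal sections of $X\to B$. Fix one such section $s$, and let $H^\circ$ be its stabilizer.

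Let $\Sigma_d$ be the smooth set of partial sections whose domain has $d$ elements, and let $\Sigma_{\le d}$ be the union of $\Sigma_0,\ldots,\Sigma_d$. Write $[\sigma]$ for the point mass at $\sigma$. Define $\ev_s\colon\cP(\Sigma_{\le d})\to k$ by sending $[\sigma]$ to $1$ if $\sigma\subset s$, and to $0$ otherwise.

\begin{proposition} \label{prop:section}
The group $H^\circ$ is oligomorphic, and $\mu$ is regular on it. If $Y$ is a smooth $H$-set, then every $H^\circ$-invariant element of $\cP(Y)$ has the form $(\ev_s\otimes1)(A)$, where $A\in\cP(\Sigma_{\le d})\otimes\cP(Y)$ is $H$-invariant and $d$ is finite.
\end{proposition}

\begin{proof}
Let $H^a$ be the stabilizer of the restriction of $s$ to $B_1\cup\cdots\cup B_a$. We prove by induction that $H^a$ is oligomorphic and that its invariants have the stated form.

Take supports with respect to $N_a/M_a$; their size is bounded on $Y$. The image of $(N_a)_y$ in $N_a/M_a$ contains $\prod_{b\notin\supp(y)}S_b$. Thus two sections over $B_a$ that agree on $\supp(y)$ are conjugate under $(N_a)_y$, which is contained in $H^{a-1}$. It follows that $y$ and $y'$ lie in the same $H^a$-orbit if and only if
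\[
(s|_{\supp(y)},y)\quad\text{and}\quad(s|_{\supp(y')},y')
\]
lie in the same $H^{a-1}$-orbit. Hence $H^a$ is oligomorphic.

Moreover, the indicator function of the orbit $H^ay'$ is $y\mapsto\sum_{\sigma\subset s}A'(\sigma,y)$, where $A'$ is the indicator function of the $H^{a-1}$-orbit of the second pair. By induction, $A'(\sigma,y)=\sum_{\tau\subset s}A''(\tau,\sigma,y)$ with $A''$ invariant under $H$. We take $A(\rho,y)=\sum_{\sigma\cup\tau=\rho}A''(\tau,\sigma,y)$.

It remains to prove regularity. Let $N/M$ be any factor of the series. Then $N$ fixes $s$ over the $B_a$ that come from higher factors, and $M$ is transitive on sections over those that come from lower factors. Thus $(N\cap H^\circ)/(M\cap H^\circ)$ is $\prod_{b\in B_a}(S_b)_{s(b)}$ if $N/M=N_a/M_a$, and is all of $N/M$ if this factor is not one of the singular ones. So all infinite composition factors of $H^\circ$ are regular, and Proposition~\ref{prop:ss} applies.
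\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(a)]
The multiplicity of $\bone$ in $\cP(Y)$ over $H$ is at most its multiplicity over $H^\circ$, which is $|Y/H^\circ|$ by the proof of Proposition~\ref{prop:ss}. Now apply Lemma~\ref{lem:mult} and Proposition~\ref{prop:ss}.
\end{proof}

\subsection{Relations}

Let $\Sigma'_d$ be the set of pairs $(\sigma,b)$ where $\sigma\in\Sigma_{d-1}$ and $b\in B$ is outside the domain of $\sigma$. Define morphisms in $\uPerm(H)$ by
\begin{align*}
\partial_d&\colon\cP(\Sigma'_d)\to\cP(\Sigma_d), & \partial_d[\sigma,b]&=\sum_{x\in X_b}[\sigma\cup x],\\
\partial&\colon\cP(\Sigma'_{\le d})\to\cP(\Sigma_{\le d}), & \partial[\sigma,b]&=[\sigma]-\sum_{x\in X_b}[\sigma\cup x].
\end{align*}
Clearly $\ev_{s'}\circ\partial=0$ for every section $s'$.

\begin{lemma} \label{lem:relations}
Suppose $A\in\cP(\Sigma_{\le d})\otimes\cP(Y)$ is killed by $\ev_{s'}\otimes1$ for every section $s'$. Then $A$ lies in the image of $\partial\otimes1$. If $A$ is $H$-invariant then it has an $H$-invariant preimage.
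\end{lemma}

\begin{proof}
We induct on $d$, the case $d=0$ being clear. For a function $\phi$ on $\Sigma_d\times Y$, and for $\rho,\rho'\in\Sigma_d$ with a common domain $I$, put
\[
(\delta\phi)(\rho,\rho',y)=\sum_{I'\subset I}(-1)^{|I'|}\phi(\rho|_{I'}\cup\rho'|_{I\setminus I'},y).
\]
The image of $\partial_d\otimes1$ consists of the functions that, for each $I$, are sums of functions each independent of one coordinate of $\rho$. This is exactly $\ker\delta$, as one sees by fixing $\rho'$. The argument is valid over any field.

The equality $\im(\partial_d\otimes1)=\ker\delta$ also holds on $H$-invariants. Indeed, both maps are finite signed sums of pull-backs. In the bases given by orbits, they therefore have integer matrices, which agree with the corresponding matrices for almost all the finite coordinate groups of $H$. Averaging over such a finite group shows that the sequence of matrices is exact over $\bQ$, and hence over $k$.

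Let $A_d$ be the component of $A$ in degree $d$. Extend the $2^d$ partial sections in the formula for $\delta$ by a fixed section outside $I$, evaluate $A$ on each, and take the alternating sum. All terms whose domain does not contain $I$ cancel, so $\delta A_d=0$. Thus $A_d=(\partial_d\otimes1)(\psi)$, and $\psi$ can be taken invariant if $A$ is. Now apply the inductive hypothesis to $A+(\partial\otimes1)(\psi)$.
\end{proof}

The next lemma says that $X\to B$ still has sections, in an algebraic sense, after applying an admissible functor.

\begin{lemma} \label{lem:nonzero}
Let $F\colon\uPerm(H)\to\cU$ be admissible, with $\cU$ as in Theorem~\ref{thm:A}, and let $R_d$ be the cokernel of $F(\partial)$ on $F\cP(\Sigma_{\le d})$. Then the map $\bone=R_0\to R_d$ is a monomorphism.
\end{lemma}

\begin{proof}
We show that $R_{d-1}\to R_d$ is a monomorphism. Let $\Sigma''_d$ be the set of triples $(\sigma,b,b')$ with $\sigma\in\Sigma_{d-2}$ and with $b\ne b'$ outside its domain; it is empty if $d=1$. Define $\kappa\colon\cP(\Sigma''_d)\to\cP(\Sigma'_d)$ by
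\[
\kappa[\sigma,b,b']=\sum_{x\in X_b}[\sigma\cup x,b']-\sum_{x\in X_{b'}}[\sigma\cup x,b].
\]
We have $\partial_d\kappa=0$ and $\partial\kappa[\sigma,b,b']=\partial[\sigma,b']-\partial[\sigma,b]$. The kernel of $R_{d-1}\to R_d$ is the image of $\ker F(\partial_d)$ in $R_{d-1}$, and the second identity shows that $\im F(\kappa)$ has image zero there. It thus suffices to show that the homology $\mathcal{H}=\ker F(\partial_d)/\im F(\kappa)$ vanishes.

Let $J$ be the set of $d$-element subsets of $B$, and let $J'$ be the set of ordered $d$-tuples in $X$ lying over distinct points of $B$. The map $J'\to J$ is surjective, so the map of commutative algebras $\Lambda=F\cP(J)\to\Lambda'=F\cP(J')$ is a monomorphism. The sets $\Sigma''_d$, $\Sigma'_d$ and $\Sigma_d$ map to $J$, and $F(\kappa)$ and $F(\partial_d)$ are $\Lambda$-linear. The functor $-\otimes_\Lambda-$ is the summand of $-\otimes-$ cut out by the indicator function of the diagonal of $J$. It is therefore exact, and it corresponds to fiber product over $J$. Thus $\mathcal{H}$ embeds in $\Lambda'\otimes_\Lambda\mathcal{H}$, which is the homology of $F$ applied to the base change of $(\kappa,\partial_d)$ to $J'$.

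Over a point $(x_1,\ldots,x_d)$ of $J'$, lying over $(b_1,\ldots,b_d)$, this base change consists of the last three terms of the complex $\bigotimes_{i=1}^d(k\to\cP(X_{b_i}))$, with the first of these terms repeated twice. Evaluation at $x_i$ splits the $i$th factor. This gives a contracting homotopy at the middle term, which is canonical and hence $H$-invariant. The homotopy is preserved by $F$, so $\Lambda'\otimes_\Lambda\mathcal{H}=0$.
\end{proof}

\section{Tensor categories} \label{s:tensor}

\subsection{The universal property}

We require two lemmas. The first shows that subobjects in $\cT$ can be described using $\uPerm(H)$.

\begin{lemma} \label{lem:definable}
Every subobject $M$ of $\cP(Y)$ in $\cT$ has the form $u^{-1}(\im v)$, for morphisms $u$ and $v$ in $\uPerm(H)$.
\end{lemma}

\begin{proof}
Since $\cT(H^\circ)$ is semi-simple, $M$ is the kernel of an $H^\circ$-invariant endomorphism of $\cP(Y)$. By Proposition~\ref{prop:section}, this endomorphism is $(\ev_s\otimes1)u$ for some $H$-map $u\colon\cP(Y)\to\cP(\Sigma_{\le d})\otimes\cP(Y)$. Since $M$ is $H$-stable and $H$ is transitive on sections, $M$ is the kernel of $(\ev_{s'}\otimes1)u$ for every $s'$. By Lemma~\ref{lem:relations}, we can take $v=\partial\otimes1$.
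\end{proof}

\begin{lemma} \label{lem:exact}
Let $f\colon\cP(Y')\to\cP(Y)$ and $g\colon\cP(Y)\to\cP(Y'')$ satisfy $\ker g\subset\im f$ in $\cT$. Then $\ker F(g)\subset\im F(f)$ for every admissible $F$.
\end{lemma}

\begin{proof}
In the semi-simple category $\cT(H^\circ)$ we can write $1=fh+h'g$. By Proposition~\ref{prop:section}, $h=(\ev_s\otimes1)u$ and $h'=(\ev_s\otimes1)u'$ for some $H$-maps $u$ and $u'$, with a common $d$. Let $\eta\colon\bone\to\cP(\Sigma_{\le d})$ correspond to the empty section. The $H$-map
\[
\eta\otimes1-(1\otimes f)u-u'g\colon\cP(Y)\to\cP(\Sigma_{\le d})\otimes\cP(Y)
\]
is killed by evaluation at $s$, and hence at every section. By Lemma~\ref{lem:relations}, applied to $Y\times Y$, it factors through $\partial\otimes1$ in $\uPerm(H)$. Apply $F$, restrict to $\ker F(g)$, and project to $R_d\otimes\coker F(f)$. We find that the composition
\[
\ker F(g)\to\coker F(f)\to R_d\otimes\coker F(f)
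\]
is zero. The second map is a monomorphism by Lemma~\ref{lem:nonzero}, so the first is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(b)]
Let $\cA$ be the free abelian category on $\uPerm(H)$ \cite{Fre,Ade}. Restriction identifies exact functors out of $\cA$ with additive functors out of $\uPerm(H)$. Every object of $\cA$ is the image of $\ker g\to\coker f$ for some composable pair $(f,g)$ in $\uPerm(H)$.

Let $\bar\cA$ be the quotient of $\cA$ by the Serre subcategory of objects that vanish in $\cT$. The functor $\Psi\colon\bar\cA\to\cT$ is exact and faithful, so it reflects isomorphisms and inclusions of subobjects. By Lemma~\ref{lem:definable}, it is bijective on subobjects of each $\cP(Y)$. It is therefore bijective on subobjects of any object, and essentially surjective. Lifting graphs of morphisms shows that it is full. Thus $\Psi$ is an equivalence.

By Lemma~\ref{lem:exact}, an admissible $F$ kills the above Serre subcategory, and so extends to an exact functor $\bar F$ on $\cT$. Restriction from exact functors on $\cT$ to functors on $\uPerm(H)$ is fully faithful. Applying this in one variable at a time, we see that the monoidal structure of $F$ extends uniquely to $\bar F$, and that monoidal transformations extend uniquely. The same uniqueness shows that $\bar F$ is $k$-linear and symmetric. Conversely, the restriction of an exact tensor functor is admissible, since $f^*$ is injective in $\cT$ when $f$ is surjective.
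\end{proof}

\subsection{Abelian envelopes} \label{ss:envelope}

An \emph{abelian envelope} of $\uPerm(H)$ is a fully faithful tensor functor to a pre-Tannakian category $\mathcal{E}$ such that, for every pre-Tannakian $\cU$, exact tensor functors $\mathcal{E}\to\cU$ correspond to faithful tensor functors $\uPerm(H)\to\cU$. The following proposition is the obstruction to its existence.

\begin{proposition} \label{prop:nonadm}
If $B$ is infinite then there is a faithful tensor functor from $\uPerm(H)$ to a pre-Tannakian category that is not admissible.
\end{proposition}

\begin{proof}
Choose $b\in B_a$ with infinite $H^\circ$-orbit. Let $H'$ be the stabilizer of $b$ and of $s|_{B\setminus\{b\}}$, and let $K$ be the stabilizer of $s|_{B\setminus B_a}$. These contain $H^\circ_b$ and $H^\circ$ respectively, and so are oligomorphic. As in Proposition~\ref{prop:section}, we have $(K\cap N_a)/(K\cap M_a)=\prod_{b'\in B_a}S_{b'}$.

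Let $O$ be a transitive smooth $H$-set. By Lemma~\ref{lem:supp} for $K$, each point of $O$ has finite support in $B_a$. Since $Kb$ is infinite, we can translate a point by $K$ to find $y\in O$ whose support omits $b$. Each element of $S_b$ then lifts to an element of $K\cap N_a$ fixing $y$, and these lifts lie in $H'$. Hence $H'_y$ is transitive on $X_b$. The stabilizer of $s(b)$ in $H'$ is $H^\circ_b$, so $H'y=H^\circ_by$. This set has non-zero measure, because $\mu$ is regular on $H^\circ$.

Let $F$ be the composition of $\uPerm(H)\to\cT(H')$ with the quotient by negligible morphisms. Since $\cT(H')$ is pre-Tannakian, this quotient is a semi-simple pre-Tannakian category \cite{EO}. Consider a non-zero invariant function in $\cP(Y)$, with value $\lambda\ne0$ on some orbit $O$. With $y$ as above, summing it over $H'y$ gives $\lambda\mu(H'y)\ne0$, so it is not negligible over $H'$. By rigidity, $F$ is faithful.

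Over $H'$, the pull-back $\cP(B)\to\cP(X)$ has the map $\bone\to\cP(X_b)$ as a direct summand. This map is negligible, since $H'$ is transitive on $X_b$ and $\mu(X_b)=0$. So $F$ is not admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(a)$\Rightarrow$(b). Suppose $\mu$ is regular on the open subgroup $U$. Then $\cT(U)$ is semi-simple, so $\Hom(\cP(H/U),-)=(-)^U$ is exact. Each $M$ is a quotient of the projective object $\cP(H/U)\otimes M$.

(b)$\Rightarrow$(c). A non-zero projective $P$ of $\cT$ is also injective, and so is a summand of some $\cP(Y)$. If $f$ is a surjection of smooth sets then $P\otimes f^*$ is a split monomorphism. Let $F$ be a faithful tensor functor to a pre-Tannakian category, extended to direct summands. Then $F(P)\ne0$ and $F(P)\otimes\ker F(f^*)=0$, so $F$ is admissible. Conversely, exact tensor functors between pre-Tannakian categories are faithful. Now apply Theorem~\ref{thm:A}(b).

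(c)$\Rightarrow$(d) is trivial.

(d)$\Rightarrow$(a). An envelope $\mathcal{E}$ has an exact faithful functor to $\cT$, so $f^*$ is a monomorphism in $\mathcal{E}$ for each surjection $f$. Every faithful tensor functor to a pre-Tannakian category is thus admissible. By Proposition~\ref{prop:nonadm}, $B$ is finite. Then $H^\circ$ is open, and $\mu$ is regular on it.

Finally, when $\mu$ is quasi-regular, $\uRep(G,\mu)$ is an abelian envelope of $\uPerm(G,\mu)$ by \cite[\S 5.5]{HS2}. It therefore coincides with $\cT$.
\end{proof}

\section{Positive characteristic} \label{s:positive}

In this section, $\ell$ is a finite prime.

\subsection{Finite length}

We first determine when $\cT$ is pre-Tannakian.

\begin{proof}[Proof of Theorem~\ref{thm:C}(a)]
Suppose an open subgroup $U$ has an infinite smooth $\bF_\ell$-vector space $V$. The powers of the augmentation ideal of the group algebra $\cP(V)$ form an infinite strictly decreasing chain of $U$-submodules. Inducing to $H$, we see that $\cP(H\times_UV)$ has infinite length.

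Now suppose there is no such space. By Proposition~\ref{prop:geom}, no infinite composition factor of $H$ is classical in characteristic $\ell$. Trivial multiplicities are unchanged by field extension, so we may use coefficients in $\bF_\ell$. We claim that $[\Ind_U^HW:\bone]$ is finite for every open subgroup $U$ and every finite $U$-module $W$. The theorem then follows from Lemma~\ref{lem:mult}.

We induct on the number of subgroups containing $U$, which is finite. We may assume that $U\ne H$ and that $W$ is simple. If the kernel $K$ of the action on $H/U$ acts non-trivially on $W$, then the multiplicity is zero by Clifford's theorem. Otherwise we pass to $H/K$, and so assume $K=1$. Let $N$ be a minimal normal subgroup, and put $U'=UN$ and $W'=\Ind_U^{U'}W$. By Clifford's theorem again, the composition factors of $W'$ on which $N$ acts non-trivially contribute nothing to $[\Ind_{U'}^HW':\bone]$. The others have total dimension
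\[
e=[\Ind_{U\cap N}^NW:\bone].
\]
If $e$ is finite, we can apply the inductive hypothesis to them. This is clearly so if $[N:U\cap N]$ is finite, so assume it is not.

If $N$ is an elementary abelian $p$-group then $p\ne\ell$, since $N/(U\cap N)\cong U'/U$ is an infinite smooth vector space for $U$. Thus $e=\dim W^{U\cap N}$ is finite. Otherwise $N=\prod S_b$ is a product of non-abelian simple groups. By Lemma~\ref{lem:supp} they are infinite, and so they are large. By the same lemma and Proposition~\ref{prop:index}, after a suitable choice of coordinates, $U\cap N$ contains the image $N_0$ of
\[
\prod_{b\notin F}S_b\times\prod_{b\in F}\tS_b(j)
\]
for some finite $F$ and $j$. The group $N_0$ has no non-trivial finite quotient, so it acts trivially on $W$. Hence $e\le\dim W\cdot[\cP(N/N_0):\bone]$, which is finite by Proposition~\ref{prop:simple-pos}.
\end{proof}

\subsection{The unitary group}

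We finish with the failure of the universal property.

\begin{proof}[Proof of Theorem~\ref{thm:C}(b)]
The group $G$ is smoothly approximated by the unitary groups of the spaces $V_n=\bF_{q^2}^n$. For each map of transitive $G$-sets, the fiber size for large $n$ is a rational polynomial in $(-q)^n$ \cite[\S 10.4]{HS2}. Consider the subfamilies $n=\ell^i$ and $n=2\ell^i$, with coefficients in $\bar\bF_\ell$ and the same ultrafilter on the indices $i$. Along both, $(-q)^n$ tends to $1$ in $\bZ_\ell$. They therefore define the same measure $\mu$, and even the same $\bZ_\ell$-valued measure. Both categories are pre-Tannakian, by Proposition~\ref{prop:simple-pos} for the special unitary group. We exhibit a morphism of $\uPerm(G,\mu)$ that behaves differently in them.

Fix a non-zero $\theta\in\bF_{q^2}$ of trace zero, a non-trivial additive character $\psi$ of $\bF_q$ with values in $\bar\bF_\ell$, and $\zeta\in\bF_{q^2}^\times$ of order $\ell$. The form $\beta(x,y)=\operatorname{Tr}(\theta\langle x,y\rangle)$ is symplectic, and is preserved by $\zeta$. Make $\bar\bF_\ell[V_n]$ an algebra by
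\[
[x][y]=\psi(\beta(x,y))[x+y].
\]
This algebra is isomorphic to $\End(E)$, where $\dim E=q^n$. Put $u=\sum_y[\zeta y][y]^{-1}$, and let $\tau$ be left multiplication by $u$. The $(x',x)$ entry of $\tau$ is
\[
\psi\big(\beta(x'-x,x)-\beta(\zeta y,y)\big),\qquad y=(\zeta-1)^{-1}(x'-x).
\]
This formula is independent of $n$ and invariant under the unitary group. So $\tau$ is a morphism in $\uPerm(G,\mu)$.

We have $[\zeta z]u=u[z]$ for all $z$, and the coefficient of $[0]$ in $u$ is~1. Thus $u$ generates a non-zero two-sided ideal as a one-sided ideal, and so is invertible. Conjugation by $u$ is $[z]\mapsto[\zeta z]$, so $u^\ell$ is a scalar and $u$ has a single eigenvalue. The trace of $\tau$ is $q^{2n}$, so this eigenvalue is~1. Hence $E$ is a module over the cyclic group $\langle u\rangle$ of order $\ell$.

Since $\zeta$ acts freely on $V_n\setminus\{0\}$, the module $E\otimes E^\vee$ is the sum of a trivial module and a free module. The tensor product of Jordan blocks of sizes $a,b<\ell$ has $\min(a,b,\ell-a,\ell-b)$ non-free blocks. It follows that $E$ has exactly one non-free block, of size $1$ or $\ell-1$. As $\dim E\equiv(-1)^n\pmod\ell$, the size is $1$ for $n$ even and $\ell-1$ for $n$ odd. Finally, $\End(E)$ under $\tau$ is a sum of copies of $E$. Therefore
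\[
\ker(\tau-1)\subset\im(\tau-1)
\]
holds for $n=\ell^i$ and fails for $n=2\ell^i$. No equivalence between the two categories can be compatible with $\uPerm(G,\mu)$.
\end{proof}

\end{document}
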